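# Rare regions and the transition time of quenched Bose-Bose mixtures in optical lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the transition time for a hopping quench from the inhomogeneous Mott states of a Bose-Bose mixture, in which each site holds one randomly chosen species. We treat the full nonlinear Gutzwiller equations on the infinite square lattice, for weak initial noise $\delta$ and slow ramps. Above an explicit interspecies interaction, we obtain the leading asymptotics of the logarithm of every moment of the order parameter. The transition time follows in closed form, with no adjustable constant. It is not a Kibble-Zurek power law: rare single-species regions drive its local exponent from $1/3$ to $1$, with a crossover at quench times of order $(\ln 1/\delta)^{5/2}$. For weaker interactions at unit filling, we prove a lower bound that is linear in the quench time.

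## I. Introduction

The Kibble-Zurek mechanism (KZM) predicts that a system ramped through a continuous transition responds after a delay $\hat t\propto\tau_Q^{\nu z/(1+\nu z)}$, where $\tau_Q$ is the quench time [1]. For the transition from a Mott insulator (MI) to a superfluid (SF), this prediction has been examined in Gutzwiller simulations [2,3]. Machida and Kasamatsu [3] noted that a homogeneous system can leave the MI only at the lobe tip, and that the delay depends on the initial noise. Chesler, García-García and Liu [4] derived a logarithmic noise correction for general homogeneous systems.

Kaur, Suthar, Angom and Gautam [5] simulated the two-component case. For homogeneous Mott states they fitted the exponent of $\hat t$ as $0.49$, or $0.36$ at a first-order transition. For the inhomogeneous Mott states specific to mixtures they found a much larger exponent, $0.76$ in the immiscible regime. They attributed the increase to the inhomogeneity but did not derive it.

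Disorder makes Kibble-Zurek scaling logarithmic in the random Ising chain [6]. Ramps of disordered bosons have been studied numerically [7] and experimentally [8], and mixtures are known to generate their own disorder [9]. Rare regions also produce Bose glasses and smeared transitions in equilibrium [10]. A recent rigorous analysis of the Gutzwiller functional concerns its ground states [11]. We know of no derivation of the transition time for a randomly arranged mixture.

In the present work we supply one. Each species turns out to obey a Klein-Gordon-type equation in a Bernoulli potential created by the other. We take the probability of low eigenvalues from the theory of random traps [12,13]. The balance between the probability and the growth of a rare region is the idea behind intermittency in the parabolic Anderson model [14]. What is new here is to carry out this balance, with matching upper and lower bounds, for a nonlinear and time-dependent Hamiltonian evolution.

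Section II defines the model. Section III sets up the quench and proves the necessary estimates. Section IV gives the results for the different interaction regimes, and Section V concludes.

## II. Two-component Bose-Hubbard model

### A. Gutzwiller mean-field theory

We set $\hbar$ and the intraspecies interaction to one and write $W=U_{\uparrow\downarrow}>0$. On the square lattice,

$$
\hat H=-J\sum_{\langle x,x'\rangle,\sigma}(\hat b^\dagger_{x\sigma}\hat b_{x'\sigma}+\mathrm{H.c.})+\sum_x\hat h_x,
$$

$$
\hat h=\tfrac12\sum_\sigma\hat n_\sigma(\hat n_\sigma-1)+W\hat n_\uparrow\hat n_\downarrow-\mu(\hat n_\uparrow+\hat n_\downarrow).
$$

A Gutzwiller state is a product of unit vectors $\psi_x$, with order parameters $\phi_x^\sigma=\langle\psi_x|\hat b_\sigma|\psi_x\rangle$. As in Ref. [5], occupations are restricted to $n_\sigma<N_b$. Any fixed $N_b\ge n+2$ is allowed, where $n\ge1$ is the filling.

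### B. Inhomogeneous Mott states

Each site is independently in the Fock state $|\mathbf n_x\rangle=|n,0\rangle$ with probability $p$, or $|0,n\rangle$ otherwise. We take $1/2\le p<1$. Define

$$
\alpha_+=\sqrt{n+1},\qquad\alpha_-=\sqrt n,\qquad\eta=\alpha_+-\alpha_-,\qquad W_n=2-\sqrt{1+1/n},
$$

$$
J_*=\frac{\eta^2}{4},\qquad\Omega=\eta\sqrt{\alpha_+\alpha_-},\qquad\kappa=\frac{\pi j_0^2}{4}\ln\frac1p .
\tag{1}
$$

Here $j_0\approx2.405$ is the first zero of the Bessel function of order zero, and $J_*$ is the tip of the single-species Mott lobe.

Until Section IV B we assume $W>W_n$. This includes the whole immiscible regime, and also the miscible MI(1) state for $W>2-\sqrt2$.

## III. Quench dynamics

### A. Time-dependent Gutzwiller approach

Let $A$ be the adjacency matrix of the lattice. The equations of motion are

$$
i\dot\psi_x=\Big[\hat h-J(t)\sum_\sigma\big((A\phi^\sigma)_x\hat b_\sigma^\dagger+\mathrm{H.c.}\big)\Big]\psi_x .
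\tag{2}
$$

The ramp is $J(t)=J_c+(J_c-J_i)t/\tau_Q$ for $t\ge t_i=-\tau_Q$. Here $J_c$ is the equilibrium critical hopping and $0\le J_i<\min(J_c,J_*)$. We write

$$
\epsilon(t)=\frac{J(t)}{J_*}-1=\frac{t-t_*}{\tau},\qquad
\tau=\frac{J_*\,\tau_Q}{J_c-J_i},\qquad
t_*=\frac{J_*-J_c}{J_c-J_i}\,\tau_Q .
\tag{3}
$$

**Noise.** Let $z_x$ be the vector of the other Fock coefficients of $\psi_x$, divided by the coefficient of $|\mathbf n_x\rangle$. Initially, the pairs $(\mathbf n_x,z_x)$ are independent and identically distributed. We require $|z_x|\le C\delta$ and that, given $\mathbf n_x$, the real covariance matrix of $z_x$ is at least $c\delta^2$. An example, following Ref. [5], is a uniform phase on the occupied coefficient together with independent amplitudes in $[0,\delta]$ added to all coefficients.

**The limit.** Put $N=\ln(1/\delta)$. We let $\delta\to0$ with

$$
N^{1+a}\le\tau\le e^{o(N)}
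\tag{4}
$$

for some fixed $a>0$. Every fixed power of $\tau$ is then $\delta^{-o(1)}$. We follow the ramp up to a time $t_f$ with

$$
\epsilon_f=\epsilon(t_f)\le C\epsilon_0,\qquad \epsilon_0=N^{-1}+(N/\tau)^{2/3}.
$$

By (4), $\epsilon_0\ln\tau\to0$. Constants and $o(1)$ terms below are uniform in time and in the patterns considered.

**Observables.** For $q>0$, let

$$
m_q(t)=\mathbb E\big(|\phi_0^\uparrow|+|\phi_0^\downarrow|\big)^q,\qquad \bar m_q(t)=\max_{s\le t}m_q(s).
$$

By ergodicity, $m_1$ is the lattice-averaged order parameter $|\Phi|$ of Ref. [5]. For fixed $0<\beta<1$, the transition time $\hat t$ is the first time at which $|\Phi|=\delta^\beta$. We use this criterion because the total overlap used in Ref. [5] vanishes on an infinite lattice.

**Reduction to a torus.** For two solutions of (2), the distances $D_x=\|\psi_x-\psi'_x\|$ obey $\dot D_x\le C(AD)_x$. If the initial data agree within distance $R$ of the origin, iteration gives $D_0\le2(C\tau)^R/R!$. Replacing the lattice by a torus of side $L\in[\tau^2,2\tau^2]$ therefore changes $m_q$ by less than any power of $\delta$. We work on this torus and use $\ell^2$ norms.

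### B. Linear evolution

The chemical potential can be changed at will by a global phase rotation. We choose $\mu=\alpha_+\alpha_--1$ and linearize (2) in $z$. The two species decouple.

For species $\uparrow$, let $z_x^+$ be the amplitude for one additional $\uparrow$ atom. On $\uparrow$ sites, let $z_x^-$ be the complex conjugate of the amplitude for one fewer. On $\uparrow$ sites the linearized order parameter is $\phi=\alpha_+z^++\alpha_-z^-$, and

$$
i\dot z^\pm=\pm\alpha_\pm(\eta z^\pm-JA\phi).
\tag{5a}
$$

On $\downarrow$ sites $\phi=z^+$, and

$$
i\dot z^+=(nW-\mu)z^+-JA\phi .
\tag{5b}
$$

Species $\downarrow$ is analogous. All remaining components of $z$ only rotate in phase.

Let $G(t,s)$ be the propagator of (5), and $\mathcal G(t,s)$ that of the entire linearized system. Equations (5) conserve $\|z^+\|^2-\|z^-\|^2$, so

$$
\|G(t,s)^{-1}\|=\|G(t,s)\|.
\tag{6}
$$

Let $P$ and $Q=1-P$ project on the $\uparrow$ and $\downarrow$ sites. Set $\chi=\sqrt{\alpha_+\alpha_-}\,(z^+-z^-)$ on $\uparrow$ sites and $\chi=0$ elsewhere. This change of variables is bounded and has a bounded inverse. Using $\alpha_+^2z^+-\alpha_-^2z^-=\eta\phi+\alpha_+\alpha_-(z^+-z^-)$, we obtain

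$$
i\dot\phi=\eta^2K\phi+\Omega\chi,\qquad i\dot\chi=\Omega PK\phi,
\tag{7}
$$

where

$$
K=\mathcal H-\epsilon+\epsilon T,\qquad\mathcal H=T+vQ,\qquad T=1-\frac A4,\qquad v=\frac{n(W-W_n)}{\eta^2}>0 .
$$

Thus $\mathcal H$ is an Anderson Hamiltonian with a Bernoulli potential. If $\lambda$ is its lowest eigenvalue, then $K\ge-(\epsilon-\lambda)_+$, because $0\le T\le2$. Here $y_+=\max(y,0)$.

The energy $E=\langle\phi,K\phi\rangle+\|\chi\|^2$ is conserved when $\epsilon$ is held fixed. Since $\dot K=-A/4\tau$ and $K+A/4\ge1-|\epsilon|$,

$$
\dot E\le\frac{E-(1-|\epsilon|)\|\phi\|^2}{\tau}.
\tag{8}
$$

**Lemma 1.** *Let $\rho(t)\in[\tau^{-2},2]$ be Lipschitz and nondecreasing, with $K(t)\ge-\rho(t)$. Then*

$$
\|G(t,s)\|\le C\tau^2\exp\Big(\Omega\int_s^t\sqrt\rho\Big).
$$

*Proof.* The form $S=E+2\rho\|\phi\|^2$ satisfies $S\ge\|\chi\|^2+\rho\|\phi\|^2$. By (7), $\frac{d}{dt}\|\phi\|^2\le2\Omega\|\phi\|\|\chi\|$. Together with (8), this gives

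$$
\dot S\le\big(\tau^{-1}+2\dot\rho/\rho+2\Omega\sqrt\rho\big)S .
$$

Integrate, and use $c\rho\|z\|^2\le S\le C\|z\|^2$. ∎

Define the amplification exponent

$$
\Gamma(\lambda,\epsilon)=\tfrac23\,\Omega\tau\,(\epsilon-\lambda)_+^{3/2}.
$$

With $\rho=(\epsilon-\lambda)_++\tau^{-2}$, Lemma 1 gives

$$
\|G(t,s)\|\le C\tau^2\,e^{\Gamma(\lambda,\epsilon(t))-\Gamma(\lambda,\epsilon(s))}.
\tag{9}
$$

### C. Nonlinear evolution

The next step is a standard bootstrap of the kind used in Ref. [15].

**Lemma 2.** *Suppose that $g$ is nondecreasing, $g(t_i)=1$, and*

$$
\|\mathcal G(t,s)\|\le\delta^{-o(1)}\,g(t)/g(s)\qquad(s\le t).
\tag{10}
$$

*Fix $\theta>0$. As long as $g(t)\le\delta^{\theta-1}$, the solution of (2) satisfies $\|z(t)\|\le\delta^{1-o(1)}g(t)$. Its order parameters differ from those of the linearized solution by at most $\delta^{1+\theta-o(1)}g(t)$.*

*Proof.* For $\|z\|\le1$, the nonlinear remainders in $\dot z$ and in $\phi$ are bounded by $C\|z\|^2$, uniformly in $L$. Since $\|z(t_i)\|\le CL\delta$, the linearized solution is bounded by $B\delta g(t)$ with $B=\delta^{-o(1)}$.

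While $\|z(s)\|\le2B\delta g(s)$, Duhamel's formula bounds the difference between the two solutions by

$$
\delta^{-o(1)}\int_{t_i}^t\frac{g(t)}{g(s)}\,\delta^2g(s)^2\,ds\le\delta^{2-o(1)}g(t)^2\le\delta^{1+\theta-o(1)}g(t).
$$

This is much smaller than $B\delta g(t)$, so the assumed bound persists. ∎

### D. Rare regions

We use one result from the literature: Theorem 1.2 of Biskup and König [13], for a potential with an atom at zero. It extends the theorem of Donsker and Varadhan [12]. For the rate-one simple random walk $X$ on $\mathbb Z^2$ and any $v>0$, it states that

$$
\mathbb E\exp\Big(-v\int_0^sQ(X_{s'})\,ds'\Big)=e^{-(2+o(1))\sqrt{\kappa s}}\qquad(s\to\infty).
\tag{11}
$$

The average is over both the walk and the pattern. By the Faber-Krahn inequality, the variational constant in that theorem is $\min_R[j_0^2/4R^2+\pi R^2\ln(1/p)]=2\sqrt\kappa$.

**Lemma 3.** *For fixed $q>0$ and $0<y\le C\epsilon_0$,*

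$$
\mathbb P(\lambda\le y)\le\delta^{-o(1)}e^{-\min(\kappa/y,\;qN)}.
$$

*The same bound holds for species $\downarrow$.*

*Proof.* By monotonicity we may assume $y\ge\kappa/qN$. Use

$$
\mathbb P(\lambda\le y)\le e^{ys}\,\mathbb E\operatorname{Tr}e^{-s\mathcal H},\qquad s=\kappa/y^2=O(N^2).
$$

By the Feynman-Kac formula, the averaged trace is at most $L^2$ times the left side of (11), up to walks that travel a distance of order $L$. These have probability at most $e^{-cL}$, because $L\gg N^2$. For species $\downarrow$, $p$ is replaced by $1-p\le p$, which can only increase $\kappa$. ∎

We now construct patterns that attain this probability and have an isolated lowest mode.

**Lemma 4.** *Let $\ln\tau\ll\ell^2=O(N)$. For a suitable $L\in[\tau^2,2\tau^2]$, there is a set of patterns of probability at least $p^{(1+o(1))\pi\ell^2}$ on which the two lowest eigenvalues and the normalized ground state $u$ of $\mathcal H$ satisfy*

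$$
\lambda=(1+o(1))\frac{j_0^2}{4\ell^2},\qquad\lambda_2\ge2\lambda,\qquad\|Qu\|^2=o(\lambda).
\tag{12}
$$

*On this set, the lowest eigenvalue for species $\downarrow$ is much larger than $\lambda$.*

*Proof.* Choose an integer $r$ with $\ln\tau\ll r^2\ll\ell^2$. Take $L$ divisible by $r$ and tile the torus with $r\times r$ blocks. Impose two conditions:

- Every block meeting a fixed disk of radius $\ell$ is entirely $\uparrow$. Call the union of these blocks $\mathcal D$.
- Every other block contains at least a fraction $(1-p)/2$ of each species.

The second condition has probability at least $1-2L^2e^{-cr^2}\to1$. This gives the stated probability.

On a block outside $\mathcal D$, split a function $f$ into its mean and its fluctuation. The Poincaré inequality controls the fluctuation, and the $\downarrow$ sites then control the mean. Summing over blocks gives

$$
\|f\|^2_{\mathcal D^c}\le Cr^2\langle f,\mathcal Hf\rangle .
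\tag{13}
$$

Every block contains a fixed fraction of $\uparrow$ sites. The same argument therefore bounds the operator for species $\downarrow$ below by $c/r^2\gg\ell^{-2}$.

Test functions supported in the disk show that $4\ell^2\lambda$ and $4\ell^2\lambda_2$ are asymptotically at most the first two Dirichlet eigenvalues $j_0^2$ and $j_1^2$ of the unit disk.

For the converse, take any sequence of these patterns. Interpolate the first two eigenfunctions piecewise linearly and rescale lengths by $\ell$, keeping their normalization. They are bounded in $H^1$, and by (13) their mass outside $\mathcal D$ tends to zero. By Rellich's theorem, a subsequence converges in $L^2$ to an orthonormal pair in $H_0^1$ of the unit disk. Lower semicontinuity of the Dirichlet integral now gives $4\ell^2\lambda\to j_0^2$ and $4\ell^2\lambda_2\to j_1^2>2j_0^2$.

It also gives $\liminf4\ell^2\langle u,Tu\rangle\ge j_0^2$. Hence $v\|Qu\|^2=\lambda-\langle u,Tu\rangle=o(\lambda)$. ∎

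Let $\Pi$ denote the linear map $z\mapsto\phi^\uparrow$.

**Lemma 5.** *Fix $0<\theta<1/4$ and consider the patterns of Lemma 4. Suppose that $\tau\epsilon_f^{3/2}\ge cN$ and that one of the following holds:*

*(i) $\tau\epsilon_f^{3/2}=O(N)$ and $\theta-o(1)\le\lambda/\epsilon_f\le1-\theta+o(1)$;*

*(ii) $\tau\epsilon_f^{3/2}\gg N$ and $\lambda/\epsilon_f=1-\theta+o(1)$.*

*Then there is a nondecreasing $g$, equal to one for $t\le t_*$, that satisfies (10) and*

$$
\|\Pi\mathcal G(t,t_i)\|\ge\delta^{o(1)}g(t),\qquad
\ln g(t_f)\ge\min\{N,\Gamma(\lambda,\epsilon_f)\}-o(N).
\tag{14}
$$

*Proof.* By Lemma 4 and (9), the propagator for species $\downarrow$ is $O(\tau^2)$. We therefore need only consider species $\uparrow$.

*Step 1: a growing solution.* Fix $0<\vartheta\le\theta/2$ and put $\rho=\epsilon-\lambda$. Let $t_1$ be the time at which $\rho=\vartheta\lambda$. On $[t_1,t_f]$ we have $\vartheta\lambda\le\rho\le\lambda/\vartheta$. Define

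$$
\gamma=\Omega\sqrt\rho,\qquad\mathcal N^2=\langle\phi,(\mathcal H+\lambda)\phi\rangle+\|\chi\|^2 .
$$

Two effects are small in this norm. First, $\|\epsilon T\phi\|\le C\lambda\mathcal N=o(\gamma)\mathcal N$, so $K$ can be replaced by $K_0=\mathcal H-\epsilon$ in (7) with error $o(\gamma)\mathcal N$. Second, $\dot\rho/\rho=O(1/\tau\lambda)=o(\gamma)$.

Write $\phi=fu+\phi_\perp$ and $\chi=ku+\chi_\perp$. With $K_0$ in place of $K$,

$$
i\dot f=-\eta^2\rho f+\Omega k,\qquad i\dot k=-\Omega\rho f-\Omega\langle Qu,K_0\phi\rangle .
\tag{15}
$$

By (12), the last term is $o(\gamma)\mathcal N$. Thus $Y_\pm=\sqrt\rho f\mp ik$ obey

$$
\dot Y_\pm=\pm\gamma Y_\pm+o(\gamma)\mathcal N .
\tag{16}
$$

On $u^\perp$ we have $K_0\ge2\lambda-\epsilon\ge-(1-\vartheta)\rho$. Set

$$
E_\perp=\langle\phi_\perp,K_0\phi_\perp\rangle+\|\chi_\perp\|^2,\qquad S_\perp=E_\perp+2(1-\vartheta)\rho\|\phi_\perp\|^2 .
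$$

Then $\mathcal N^2$ is comparable to $|Y_+|^2+|Y_-|^2+S_\perp$.

The energy formed with $K_0$ equals $E_\perp-\operatorname{Re}(Y_+\overline{Y_-})$, and its time derivative is $o(\gamma)\mathcal N^2$. By (16), it follows that $\dot E_\perp=o(\gamma)\mathcal N^2$. The term $\eta^2K_0\phi$ in (7) does not change $\|\phi_\perp\|$. So, as in Lemma 1,

$$
\dot S_\perp\le2\sqrt{1-\vartheta}\,\gamma S_\perp+o(\gamma)\mathcal N^2 .
$$

Consequently the cone $|Y_-|^2+S_\perp\le|Y_+|^2/4$ is forward invariant. Inside it, $|Y_+|$ grows at the rate $(1+o(1))\gamma$, and $\sqrt\rho\,|f|\ge|Y_+|/4$.

The data $\phi=u$, $\chi=i\sqrt\rho\,Pu$ at $t_1$ lie in this cone and have bounded norm. Abbreviating $\Gamma(\lambda,\epsilon(t))$ as $\Gamma(t)$, we obtain

$$
\|\phi(t)\|\ge c\exp\big\{(1-o(1))[\Gamma(t)-\Gamma(t_1)]\big\}.
\tag{17}
$$

*Step 2: case (i).* Take $g=e^{\Gamma(t)}$, so that (9) gives (10). By (6) and (9), propagating any vector back from a time $t\le t_1$ to $t_i$ enlarges it by at most $C\tau^2e^{\Gamma(t_1)}$. Apply this to the data of Step 1 when $t\ge t_1$, and to any unit vector with $\chi=0$ when $t<t_1$. Since $\Gamma(t_f)=O(N)$ and $\Gamma(t_1)=O(\vartheta^{3/2}N)$, letting $\vartheta\to0$ proves (14).

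*Step 3: case (ii).* Here a large amplification can occur before $t_1$, so a different $g$ is needed.

Let $t_0$ be the first time at which $K$ has a zero eigenvalue. The bound $K\ge\lambda-\epsilon$ for $\epsilon\ge0$ and the test vector $u$ give $\lambda\le\epsilon(t_0)\le\lambda/(1-\lambda)$. Lemma 1 with $\rho=\tau^{-2}$ shows that $G=O(\tau^2)$ up to $t_0$.

On $[t_0,t_f]$ we have $\epsilon\le3\lambda/2$. Any vector with $E\le0$ therefore satisfies

$$
\|\chi\|^2+\tfrac\lambda2\|\phi_\perp\|^2\le\tfrac\lambda2|f|^2,\qquad\text{and so}\qquad\|z\|\le C|f| .
\tag{18}
$$

Let $\zeta(t)$ be the solution that starts at $t_0$ from a unit null vector of $K$, with $\chi=0$. By (8), its energy $E_\zeta$ decreases from zero. Norms change by at most a bounded factor in unit time, so (8) and (18) give

$$
c\tau^{-1}\|\zeta(t)\|^2\le-E_\zeta(t)\le C\|\zeta(t)\|^2\qquad(t\ge t_0+1).
\tag{19}
$$

Set $g=1$ before $t_0$ and $g=\max(1,\sqrt{-E_\zeta})$ afterwards. By (19) and the monotonicity of $E_\zeta$, the ratio $\|\zeta\|/g$ is bounded above and below by powers of $\tau$. Together with (18) and (6), this proves the first part of (14).

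To prove (10), we use a complex-cone argument (compare Ref. [16]). Let $s\ge t_0+1$ and $\|w\|\le c'\|\zeta(s)\|/\tau$, with $c'$ small. By (19), $\zeta(s)+\xi w$ has negative energy for every complex $\xi$ with $|\xi|\le1$. By (8), the energy stays negative.

By (18), the $f$-component of $\zeta(t)+\xi G(t,s)w$ then vanishes for no such $\xi$. Hence

$$
|f(G(t,s)w)|\le|f(\zeta(t))| .
$$

Applying (18) to $\zeta(t)+G(t,s)w$ gives $\|G(t,s)w\|\le C\|\zeta(t)\|$. Thus

$$
\|G(t,s)\|\le C\tau\,\|\zeta(t)\|/\|\zeta(s)\| .
$$

Composing with the bound before $t_0$ proves (10) for all $s$.

Finally, (17) gives $\ln\|G(t_f,t_1)\|\gg N$. By (10), $\ln g(t_f)\ge N$. ∎

## IV. Results and discussions

### A. Interspecies interaction $W>W_n$

#### 1. Growth of the order parameter

**Theorem 1.** *In the limit (4), for every fixed $q>0$ and $\epsilon_f\le C\epsilon_0$,*

$$
\ln\bar m_q(t_f)=-F_q(\epsilon_f)+o(N),
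$$

$$
F_q(\epsilon)=\inf_{\lambda>0}\Big\{\frac\kappa\lambda+q\Big[N-\tfrac23\Omega\tau(\epsilon-\lambda)_+^{3/2}\Big]_+\Big\}.
\tag{20}
$$

The first term in (20) is the cost of a region with lowest eigenvalue $\lambda$. The second measures how far the noise in that region remains from saturation. Note that $F_q\le qN$.

*Proof of the upper bound.* Let $\lambda$ be the smaller of the lowest eigenvalues for the two species, and put $\Theta(\lambda)=q[N-\Gamma(\lambda,\epsilon_f)]_+$. Fix $\theta>0$.

If $\Gamma(\lambda,\epsilon_f)\le(1-\theta)N$, apply Lemma 2 with $g=e^\Gamma$. Otherwise use $|\phi_0^\sigma|\le C$. In both cases,

$$
|\phi_0^\sigma(t)|^q\le\delta^{-q\theta-o(1)}e^{-\Theta(\lambda)}\qquad(t\le t_f).
$$

Since $0\le\Theta\le qN$,

$$
\mathbb E\,e^{-\Theta}\le e^{1-qN}+\sum_{1\le j<qN}e^{1-j}\,\mathbb P(\Theta\le j).
$$

A nonempty event $\{\Theta\le j\}$ has the form $\{\lambda\le y_j\}$, where $y_j<\epsilon_f$ and $\Theta(y_j)=j$. By Lemma 3, every term is at most $\delta^{-o(1)}e^{-F_q}$. There are $O(N)$ terms, and $\theta$ is arbitrary.

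The same argument bounds the moments of the local deviation $(1-|\langle\mathbf n_0|\psi_0\rangle|^2)^{1/2}$.

*Proof of the lower bound.* Fix $0<\theta<1/4$. The initial noise gives $\bar m_q\ge c\delta^q$, so we may assume $F_q<q(1-\theta)N$. A minimizer in (20) then has

$$
\kappa/qN\le\lambda<\epsilon_f,\qquad\Gamma(\lambda,\epsilon_f)\ge\theta N .
$$

Moving $\lambda$ to the nearest point of $[\theta\epsilon_f,(1-\theta)\epsilon_f]$ increases the expression in braces by at most $O(\theta)N$.

After passing to a subsequence, $\tau\epsilon_f^{3/2}/N$ is either bounded or divergent. If it diverges, take $\lambda=(1-\theta)\epsilon_f$ instead. This also costs only $O(\theta)N$, because then $\Gamma>N$, while $F_q\ge\kappa/\epsilon_f$.

Choose $\ell^2=j_0^2/4\lambda$. The condition $\epsilon_0\ln\tau\to0$ ensures that Lemma 4 applies. Its patterns have total probability at least $e^{-\kappa/\lambda-o(N)}$, and they satisfy the hypotheses of Lemma 5.

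For each such pattern, let $t_2$ be the latest time among $t_f,t_f-1,\dots$ at which $g\le\delta^{\theta-1}$. Equations (10) and (14) imply $g(t+1)\le\delta^{-o(1)}g(t)$. Therefore

$$
\ln g(t_2)\ge\min\{N,\Gamma(\lambda,\epsilon_f)\}-\theta N-o(N).
$$

By the covariance assumption and (14), the noise average of $\|\Pi\mathcal G(t_2,t_i)z(t_i)\|^2$ is at least $\delta^{2+o(1)}g(t_2)^2$. The same quantity never exceeds $\delta^{2-o(1)}g(t_2)^2$. Hence it exceeds half its average with probability $\delta^{o(1)}$.

On that event, Lemma 2 shows that the nonlinear solution has $\|\phi^\uparrow(t_2)\|\ge\delta^{1+o(1)}g(t_2)$. There are only $\delta^{-o(1)}$ sites and possible values of $t_2$. Summing over them and using translation invariance gives

$$
\ln\bar m_q(t_f)\ge-\frac\kappa\lambda-q\,[N-\Gamma(\lambda,\epsilon_f)]_+-q\theta N-o(N).
$$

Letting $\theta\to0$ completes the proof. ∎

#### 2. Transition time

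**Theorem 2.** *In the limit (4), $\hat t-t_*=(1+o(1))\,\tau\epsilon_\beta$, where*

$$
\boxed{\;\epsilon_\beta=\min_{0<y\le\beta}\left\{\frac{\kappa}{yN}+\left[\frac{3(1-\beta+y)N}{2\Omega\tau}\right]^{2/3}\right\}\;}
\tag{21}
$$

*Proof.* Put $\kappa/\lambda=yN$ in (20). The inequality $F_1(\epsilon)\le\beta N$ holds exactly when some $y\le\beta$ has $\Gamma\ge(1-\beta+y)N$. This is equivalent to $\epsilon\ge\epsilon_\beta$. Also, $\epsilon_\beta\le C\epsilon_0$.

Multiplying both $\lambda$ and $\epsilon$ by $1+\theta$ divides $\kappa/\lambda$ by $1+\theta$ and multiplies $\Gamma$ by $(1+\theta)^{3/2}$. Near the level $\beta N$, this lowers $F_1$ by at least a fixed multiple of $N$. Theorem 1 therefore places $\epsilon(\hat t)$ between $\epsilon_\beta/(1+\theta)$ and $(1+\theta)\epsilon_\beta$, for every fixed $\theta>0$ and small enough $\delta$. ∎

The minimizer in (21) is unique, because $y^2(1-\beta+y)^{-1/3}$ is increasing. It grows with $\tau$ and reaches $y=\beta$ at

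$$
\tau_\times=\sqrt{\tfrac23}\;\frac{\beta^3N^{5/2}}{\Omega\,\kappa^{3/2}} .
$$

To relative accuracy $o(1)$,

$$
\hat t-t_*\simeq
\begin{cases}
\left[\dfrac{3(1-\beta)N}{2\Omega}\right]^{2/3}\tau^{1/3}, & \tau\ll\tau_\times,\\[3ex]
\dfrac{\kappa\,\tau}{\beta N}+\left[\dfrac{3N}{2\Omega}\right]^{2/3}\tau^{1/3}, & \tau\ge\tau_\times .
\end{cases}
\tag{22}
$$

For $\tau<\tau_\times$, differentiating (21) gives the local exponent

$$
\frac{d\ln(\tau\epsilon_\beta)}{d\ln\tau}=\frac{1-\beta+3y}{3(1-\beta)+5y}.
$$

This rises from $1/3$. Beyond $\tau_\times$, the exponent continues to rise and tends to $1$. No single pair $(\nu,z)$ describes the quench, even when it passes through the lobe tip, where $t_*=0$.

The law does not depend on $W$ once $W>W_n$. This accounts for the similarity between the miscible and immiscible inhomogeneous cases at $W=0.9$ and $W=1.5$ reported in Ref. [5].

As an illustration, take $n=2$, $p=\beta=1/2$, $\delta=10^{-4}$ and $\tau=100$. The local exponent of (22) is then about $0.74$, compared with the fitted $0.76$. This is not a quantitative test: $\epsilon_\beta$ is not small at these values, and the criteria for $\hat t$ differ.

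#### 3. Residual energy

By the upper bound in Theorem 1, the energy per site at $\hat t$ differs from that of the Fock pattern by at most $\delta^{\beta-o(1)}$.

Compare this with the uniform trial state

$$
\sqrt{1-2w}\,|n,0\rangle+\sqrt w\,\big(|n+1,0\rangle+|n-1,0\rangle\big).
$$

Its energy per site, relative to the Fock pattern, is $-\epsilon w+2(1+\epsilon)w^2$ for every $\mu$. The minimum is $-\epsilon^2/[8(1+\epsilon)]$. The residual energy per site therefore satisfies

$$
E_{\rm res}(\hat t)\ge(1-o(1))\frac{\epsilon_\beta^2}{8}\ge(1-o(1))\frac{\kappa^2}{8\beta^2N^2}.
$$

The last bound does not depend on $\tau$. A power-law decay of $E_{\rm res}$ with $\tau_Q$ thus cannot continue throughout the range (4).

### B. MI(1) with $W\le2-\sqrt2$

In this regime, redefine

$$
J_*=\frac{W(1-W)}{4(2-W)},
$$

and use this value in (3).

**Theorem 3.** *Let $n=1$ and $0<W\le2-\sqrt2$. In the limit (4), for every Fock pattern, $|\phi_x^\sigma(t)|\le\delta^{1-o(1)}$ for all $t\le t_*$. In particular, $\hat t\ge t_*$.*

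*Proof.* Rotate to $\mu=W/(2-W)$. For this value,

$$
\frac2{1-\mu}+\frac1\mu=\frac1{W-\mu}=\frac1{4J_*}.
$$

The on-site quadratic energy for species $\uparrow$ is

$$
E_0=\sum_{\uparrow\text{ sites}}\big[(1-\mu)|z^+|^2+\mu|z^-|^2\big]+\sum_{\downarrow\text{ sites}}(W-\mu)|z^+|^2 .
$$

The Cauchy-Schwarz inequality gives $E_0\ge4J_*\|\phi\|^2$.

The energy $E=E_0-J\langle\phi,A\phi\rangle$ is conserved by the linearized flow at fixed $J$. For $\epsilon<0$ it satisfies

$$
|\epsilon|E_0\le E\le2E_0,\qquad\dot E\le\frac{E_0}{\tau}\le\frac{E}{\tau|\epsilon|}.
$$

Hence $\|G(t,s)\|\le C/|\epsilon(t)|\le C\tau$ for $t\le t_*-1$. The remaining unit of time costs a bounded factor. The same holds for species $\downarrow$, and Lemma 2 applies with $g=1$. ∎

For $W=0.5$ the threshold is $J_*=1/24\approx0.0417$, well above the equilibrium value $J_c=0.0268$ quoted in Ref. [5]. With their $J_i=0.01$, this gives $\hat t\ge0.88\,\tau_Q$ in the limit (4), which excludes a sublinear Kibble-Zurek law.

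Their values of $J(\hat t)$ for the slowest ramps are $0.043$, $0.042$ and $0.041$. The last is slightly below $1/24$, but it was obtained at finite noise with the overlap criterion, which the theorem does not cover.

### C. Homogeneous Mott states

For comparison, consider the state with $|1,1\rangle$ on every site. After a shift of $\mu$ by $W$, each species obeys (7) with $n=1$ and $Q=0$.

Lemma 1 applies with $\lambda=0$. The uniform mode obeys (15) with $\rho=\epsilon$ and has no transverse part, so Steps 1 and 2 of Lemma 5 apply on the windows $\vartheta\epsilon_f\le\epsilon\le\epsilon_f$. The proof of Theorem 1 then involves no probability cost.

The result is the first line of (22) throughout the range (4), with $J_*=(3-2\sqrt2)/4$. It holds for every $W$, whatever the order of the equilibrium transition. This is the expected lobe-tip law [3], with the noise factor of Ref. [4]. The linear term in (22) is therefore a consequence of the random arrangement of the two species.

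## V. Conclusions

We have replaced the fitted exponent for quenches from inhomogeneous Mott states by the asymptotic law (21), proved for the nonlinear Gutzwiller equations on the infinite lattice. It follows from the formula (20) for all moments of the order parameter. Ramps with $\tau\ll(\ln1/\delta)^{5/2}$ show the exponent $1/3$. Slower ramps must wait for sufficiently probable single-species regions to become unstable, and their delay becomes linear in $\tau_Q$. The residual energy then stops decreasing as a power.

The results hold within Gutzwiller theory, for Fock patterns, and in the joint limit (4). They do not cover $\tau_Q\to\infty$ at fixed noise, or the vortex density after saturation. For MI(1) with $W\le2-\sqrt2$ we have proved only the lower bound on $\hat t$, and a matching upper bound remains open.
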